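# CENTRAL LIMIT THEOREMS FOR MULTIPLE STOCHASTIC INTEGRALS FROM ANY TWO EVEN MOMENTS

Claude

*Autonomous unpublished manuscript*

We prove that a sequence of multiple stochastic integrals of a fixed order converges in distribution to a standard normal law if, and only if, two arbitrarily chosen even moments converge to their Gaussian values. No assumption is made on the variance. This settles a conjecture of Azmoodeh, Malicet, Mijoule and Poly. The proof gives a total variation bound whose constant is independent of the two exponents and of the order. We also show that the statement can fail for absolute moments of small order.

**1. Introduction.** Let $F_k$ be a sequence in a fixed Wiener chaos. Nualart and Peccati (2005) proved that, if the variance of $F_k$ tends to 1, then $F_k$ converges in distribution to the law $N(0,1)$ exactly when its fourth moment tends to 3. In this paper we show that the exponents 2 and 4 can be replaced by any two distinct positive even integers. The reason is a moment inequality: for a nonzero element $F$ of a chaos of order at least 2, and a standard Gaussian variable $N$, the ratio $\|F\|_{2r}/\|N\|_{2r}$ is strictly increasing in the integer $r$.

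Quantitative forms of the fourth moment theorem are due to Nourdin and Peccati (2009, 2015). Ledoux (2012) introduced a spectral approach, which was simplified by Azmoodeh, Campese and Poly (2014), who also obtained the criterion for the exponents $(4,6)$. Azmoodeh, Malicet, Mijoule and Poly (2016), cited below as AMMP, proved it for all pairs $(2,2s)$, and conjectured that every pair of distinct even exponents works. Building on their method, Naganuma (2022) treated all pairs $(4,2s)$ and some pairs $(6,2s)$. To our knowledge, no pair with both exponents at least 8 has been treated.

Our starting point is taken from AMMP: a polynomial of degree $a$ in an element of the $n$th chaos has no component beyond the chaos of order $an$. They use this fact one degree at a time. We use it for all degrees simultaneously, and obtain a positive semidefinite matrix whose diagonal consists of their inequalities for Hermite polynomials. The off-diagonal entries yield two lower bounds for the difference of two consecutive normalized even moments. The average of these bounds is strong enough for an induction on the exponent.

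The last section extends the result to eigenfunctions of Markov diffusion generators, and discusses exponents that are not even integers.

**2. The main result.** Let $X$ be an isonormal Gaussian process on a real separable Hilbert space $\mathfrak H$. For $f\in\mathfrak H^{\odot n}$, we write $I_n(f)$ for its multiple integral with respect to $X$, and $f\otimes_p f$ for its contraction of order $p$. Throughout, $N$ is a standard Gaussian random variable, $d_{TV}$ is the total variation distance and $(-1)!!=1$.

THEOREM 1. *Fix $n\ge2$ and two integers $1\le r<s$. For any sequence $F_k=I_n(f_k)$, with $f_k\in\mathfrak H^{\odot n}$, the following conditions are equivalent as $k\to\infty$:*

(i) $\mathbb E[F_k^{2r}]\to(2r-1)!!$ *and* $\mathbb E[F_k^{2s}]\to(2s-1)!!$;

(ii) $n!\|f_k\|^2\to1$ *and* $\|f_k\otimes_pf_k\|\to0$ *for* $p=1,\dots,n-1$;

(iii) $F_k$ *converges in distribution to* $N$;

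(iv) $d_{TV}(F_k,N)\to0$.

*Moreover,* (i) *implies* (iv) *even if the order $n$ depends on $k$.*

Theorem 1 follows from an inequality. Given $F$, set

$$M_j=\frac{\mathbb E[F^{2j}]}{(2j-1)!!},\qquad \delta_{r,s}(F)=\frac{r(M_s-1)-s(M_r-1)}{s-r}.$$

In particular,

$$\delta_{1,2}(F)=M_2-2M_1+1=\tfrac13\big(\mathbb E[F^4]-3\mathbb E[F^2]^2\big)+\big(\mathbb E[F^2]-1\big)^2. \tag{1}$$

THEOREM 2. *Let $F$ belong to the Wiener chaos of any order $n\ge1$. For all integers $1\le r<s$,*

$$\delta_{r,s}(F)\ge\tfrac1{25}\,\delta_{1,2}(F)\ge0\qquad\text{and}\qquad d_{TV}(F,N)\le10\sqrt{\delta_{r,s}(F)}. \tag{2}$$

COROLLARY 3. *If $n\ge2$ and $F=I_n(f)\neq0$, the sequence $\|F\|_{2r}/\|N\|_{2r}$, $r\ge1$, is strictly increasing. In particular, $M_{r+s}>M_rM_s$ for all $r,s\ge1$.*

PROOF. Applying (1) and (2) to $F/\|F\|_2$ shows that $\mathbb E[F^4]\ge3\mathbb E[F^2]^2$. Equality is excluded by Corollary 2 of Nualart and Peccati (2005). Hence $\delta_{1,2}(\lambda F)>0$ for every $\lambda>0$. Given $r<s$, rescale $F$ so that $M_r=1$. Then (2) gives $M_s>1$, which is the first claim. The second follows by writing $M_{r+s}=M_{r+s}^{r/(r+s)}M_{r+s}^{s/(r+s)}$. □

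REMARK 1. The square root in (2) cannot be replaced by a higher power, as one sees from $F=\sigma N$ with $\sigma\to1$. We have not determined the best constant in the first inequality. It lies between $1/25$ and 1, since $\delta_{r,s}(0)=1$.

2.1. *A positive semidefinite matrix.* Fix $F$ in the $n$th chaos. Let $D$ be the Malliavin derivative and $L$ the Ornstein–Uhlenbeck generator, and put

$$A=-L/n,\qquad \tau=\|DF\|^2_{\mathfrak H}/n,\qquad \zeta=\tau-1 .$$

We use three standard facts [see Nourdin and Peccati (2012), Chapter 2].

(a) For every polynomial $P$, $AP(F)=FP'(F)-\tau P''(F)$.

(b) If $\deg P\le a$, then $P(F)$ lies in the sum of the chaoses of order at most $an$.

(c) $\mathbb E[F\varphi(F)]=\mathbb E[\tau\varphi'(F)]$ if $\varphi$ is a polynomial, or is $C^1$ with bounded derivative.

Let $H_a$ be the monic Hermite polynomial of degree $a$. When no confusion can arise, $H_a$ also stands for $H_a(F)$. From (a) and the equation $H_a''-xH_a'+aH_a=0$ we get

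$$(a-A)H_a=\zeta H_a''=a(a-1)\zeta H_{a-2}. \tag{3}$$

For $a,b\geq 0$ define the symmetric arrays

$$C_{a,b}=\mathbb E[\zeta H_aH_b],\qquad B_{a,b}=\mathbb E\big[H_b\,(a\wedge b-A)H_a\big].$$

By (3), with the convention that terms with a negative index vanish,

$$\begin{aligned}B_{a,b}&=\mathbb E[\zeta H_a''H_b]=a(a-1)C_{a-2,b}&&\text{if }a\le b,\\ B_{a,b}&=\mathbb E[\zeta H_a''H_b]-(a-b)\mathbb E[H_aH_b]&&\text{if }a>b.\end{aligned} \tag{4}$$

LEMMA 4. *For every finitely supported real sequence $\lambda$, one has $\sum_{a,b}\lambda_a\lambda_bB_{a,b}\ge0$.*

PROOF. Let $J_p$ be the projection on the $p$th chaos, on which $A$ acts as multiplication by $p/n$. By (b), $J_pH_a=0$ when $a<p/n$. Therefore

$$\sum_{a,b}\lambda_a\lambda_bB_{a,b}=\sum_p\sum_{a,b}\lambda_a\lambda_b\Big(a\wedge b-\frac pn\Big)_+\mathbb E[J_pH_a\,J_pH_b]=\sum_p\int_{p/n}^\infty\mathbb E\Big[\Big(\sum_{a>t}\lambda_aJ_pH_a\Big)^2\Big]dt.\qquad\square$$

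We now express everything in terms of a single sequence. Set

$$u_i=4^{-i}\binom{2i}{i}=\frac{(2i-1)!!}{2^i\,i!},\qquad e_i=\frac{\mathbb E[\zeta H_{2i}]}{(2i-1)!!}.$$

Fact (c), the recursion $H_{a+1}=xH_a-H_a'$ and the Hermite expansion of $x^{2m}$ give

$$\mathbb E[H_{2i+2}]=(2i+1)!!\,e_i,\qquad \Delta_m:=M_{m+1}-M_m=\frac{\mathbb E[\zeta F^{2m}]}{(2m-1)!!}=\sum_{i=0}^m\binom mi e_i. \tag{5}$$

In particular, $e_1=\Delta_1-\Delta_0=\delta_{1,2}(F)$.

For a function $\phi$ of the integer $i\geq 0$, write

$$[\phi(i)]_a=\sum_{i=0}^a\binom ai2^iu_ie_i\,\phi(i),\qquad G_a=\Big[\frac1{i+1}\Big]_a,\qquad y_a=\Big[\frac i{i+1}\Big]_a .$$

Note that $y_0=0$. Since $a\binom{a-1}{i}=(a-i)\binom ai$, we have

$$y_a=a(G_a-G_{a-1}),\qquad [i]_a=(a+1)y_a-ay_{a-1}. \tag{6}$$

The formula $H_aH_b=\sum_jj!\binom aj\binom bjH_{a+b-2j}$ yields

$$C_{a,a}=a!\,(G_a+y_a),\qquad C_{a,a+2}=\frac{(a+2)!}{a+1}\,y_{a+1}. \tag{7}$$

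By (4) and (7), $B_{a+1,a+1}=(a+1)(a+1)!\,y_a$. Hence

$$y_a\ge0\quad\text{for all }a,\qquad\text{and}\qquad G_0\le G_1\le G_2\le\cdots. \tag{8}$$

REMARK 2. The inequalities $B_{a,a}\ge0$, and so (8), are contained in Theorem 3.1 of AMMP. They are not enough for our purpose, already for the exponents $(8,10)$, because

$$\delta_{4,5}(F)=\tfrac17(-4y_1+20y_2+24y_3+8y_4).$$

2.2. *A lower bound for $\Delta_m$.* The aim of this section is the following estimate.

PROPOSITION 5. *For every $m\ge1$,*

$$\Delta_m\ge\sum_{i=0}^m\binom mi e_i\,\frac{u_i\big(1+(2-1/m)i\big)}{i+1}.$$

We need some notation. Write $x^m=\sum_ac_{m,a}H_a(x)$, where

$$c_{m,a}=\frac{m!}{a!\,l!\,2^l}\quad\text{if }a=m-2l,\ 0\le l\le m/2,$$

and $c_{m,a}=0$ otherwise. For $d\ge0$ we have the polynomial identity

$$\sum_ac_{m,a+2d}\,c_{m,a}H_{a+2d}H_a=\sum_{j=d}^{m-d}\binom m{j+d}\binom m{j-d}(2m-2j-1)!!\,H_{2j}. \tag{9}$$

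Indeed, by Leibniz's rule, any two polynomials satisfy

$$PQ=\sum_{\alpha,\beta}\frac{\mathbb E[P^{(\alpha)}(N)Q^{(\beta)}(N)]}{\alpha!\,\beta!}H_{\alpha+\beta}.$$

For $P=H_b$ and $Q=H_a$, only the terms with $\alpha-\beta=b-a$ survive. So the left-hand side of (9) is the part of this sum with $\alpha-\beta=2d$, for $P=Q=x^m$. That part is the right-hand side of (9).

Fix $m\ge1$. The symbol $\sum'$ denotes a sum over indices of the form $a=m-2l$, $0\le l\le m/2$, and we write $l=l(a)$. Put

$$p_a=2^{-m}\binom ma,\qquad w_a=\frac{c_{m,a}^2\,a!}{(2m-1)!!}=p_a\frac{u_l}{u_m}\quad(a=m-2l),\qquad \widehat G_a=G_a-\frac{y_a}{m}.$$

Comparing the coefficients of $H_{2i}$ in (9), with $d=0$, gives

$$\sum\nolimits'w_a\binom ai2^i=\binom mi\frac{u_{m-i}}{u_m}. \tag{10}$$

In particular, $\sum'w_a=1$.

LEMMA 6. *The following two inequalities hold:*

$$\Delta_m\ge\sum\nolimits'w_a\Big(\widehat G_a+\frac{4l}m\,y_a+\frac{2a}m\,y_{a-1}\Big), \tag{11}$$

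$$\Delta_m\ge\sum\nolimits'w_a\Big(\widehat G_a+\Big(1+\frac1m\Big)y_a\Big)+\sum_{l\ge1}{}'\,w_a\Big(1+\frac1{4l}\Big)\frac{2l}{a+1}\,y_{a+1}. \tag{12}$$

PROOF. We begin with (11). Apply Lemma 4 to $\lambda_a=c_{m+1,a}$. Since $\sum_a\lambda_aH_a''=m(m+1)x^{m-1}$, formula (4) gives

$$m(m+1)\,\mathbb E[\zeta F^{2m}]\ge\sum_{a>b}(a-b)\lambda_a\lambda_b\,\mathbb E[H_aH_b].$$

By (9), the right-hand side equals

$$\sum_j(2m-2j+1)!!\;\mathbb E[H_{2j}]\sum_{d\ge1}2d\,t_d,\qquad t_d=\binom{m+1}{j+d}\binom{m+1}{j-d}.$$

The inner sum telescopes. With $j'=m+1-j$ and $v_d=(j+d)(j'+d)t_d$, one has $v_{d+1}=(j-d)(j'-d)t_d$. Hence $v_d-v_{d+1}=2d(m+1)t_d$, and

$$\sum_{d\ge1}2d\,t_d=\frac{jj'}{m+1}\binom{m+1}j^2 .$$

Putting $j=i+1$ and using (5), and then (10), we obtain

$$\Delta_m\ge\sum_{i=0}^m\binom mi\frac{u_iu_{m-i}}{u_m}\,e_i\,\frac{(2i+1)(m-i)}{m(i+1)}=\sum\nolimits'w_a\Big[\frac{(2i+1)(m-i)}{m(i+1)}\Big]_a .$$

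Now

$$\frac{(2i+1)(m-i)}{m(i+1)}=\frac1{i+1}+\frac{2m+1}m\cdot\frac i{i+1}-\frac{2i}m .$$

By (6), the last bracket therefore equals $G_a+\frac{2m-2a-1}{m}y_a+\frac{2a}my_{a-1}$. As $2m-2a=4l$, this is (11).

To prove (12), write $c_a=c_{m,a}$, $\tilde c_a=c_{m+2,a}$ and $\kappa=(m+1)(m+2)$. Let $\|\cdot\|_B$ be the seminorm defined by Lemma 4, and let $V_t$ be the sequence $(\tilde c_a\mathbf 1_{\{a\le t\}})_{a\ge0}$. For $t\equiv m \pmod 2$,

$$\tilde c_t^2B_{t,t}=\|V_t-V_{t-2}\|_B^2\le2\|V_t\|_B^2+2\|V_{t-2}\|_B^2.$$

Summing over $t=m,m-2,\dots$, we get

$$\frac14\sum_b{}'\,\tilde c_b^2B_{b,b}\le\sum_t{}'\,\|V_t\|_B^2=\sum_{a,b}{}'\,\big(l(a\vee b)+1\big)\tilde c_a\tilde c_bB_{a,b}. \tag{13}$$

We have $a(a-1)\tilde c_a=\kappa c_{a-2}$ and $2(l(b)+1)\tilde c_b=\kappa c_b$. So (4) gives, for $a\le b\le m$,

$$\big(l(b)+1\big)\tilde c_a\tilde c_bB_{a,b}=\tfrac12\kappa^2c_{a-2}c_bC_{a-2,b}.$$

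After division by $\kappa^2/2$ and a shift of the smaller index, (13) becomes

$$\sum_{l\ge1}{}'\,\frac{c_ac_{a+2}C_{a,a+2}}{4l}\le2\sum_{a<b}c_ac_bC_{a,b}-\sum_{l\ge1}{}'\,c_ac_{a+2}C_{a,a+2}.$$

Finally, $2\sum_{a<b}c_ac_bC_{a,b}=\mathbb E[\zeta F^{2m}]-\sum'c_a^2C_{a,a}$ and $c_{a+2}=2l\,c_a/((a+1)(a+2))$. Dividing by $(2m-1)!!$ and using (7) yields (12). □

The next lemma is what makes the average of (11) and (12) useful.

LEMMA 7. *For all integers $m\ge1$ and $l\ge0$,*

$$u_l(m+4l+1)\ge4mu_m,\qquad\text{and, if }l\ge1,\qquad u_l\Big(m+4l+\frac m{4l}\Big)\ge4mu_m .$$

PROOF. Suppose first that $l\ge1$ and $m\le4l+3$. The sequence $z_j=(4j+1)u_j^2$ satisfies

$$\frac{z_{j+1}}{z_j}=1+\frac1{4(j+1)^2(4j+1)}.$$

Since $\sum_{j\ge l}(j+1)^{-2}\le(l+\frac12)^{-1}$, it follows that $z_m\le z_le^{\sigma}$, where

$$\sigma=\frac1{(4l+1)(4l+2)}\le\frac1{16l+13}\le\frac1{4m+1}.$$

Thus $z_l\ge(1-\sigma)z_m\ge4mu_m^2$. By the arithmetic–geometric mean inequality, both $m+(4l+1)$ and $\frac{m(4l+1)}{4l}+4l$ are at least $2\sqrt{m(4l+1)}$. Both claims follow, because $2u_l\sqrt{m(4l+1)}=2\sqrt{mz_l}\ge4mu_m$.

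Suppose next that $m\ge4l+4$. The second claim is then weaker than the first. The quantity $u_j(m+4j+1)$ does not increase from $j$ to $j+1$ as long as $4j+3\le m$. So it is enough to take $l=\lfloor m/4\rfloor\ge1$, which is covered by the first case.

The remaining cases are $l=0$ and $m=1,2,3$. They read $2\ge2$, $3\ge3$ and $4\ge15/4$. □

PROOF OF PROPOSITION 5. For $a=m-2l$ we have

$$w_a\frac{2l}{a+1}=p_{a+1}\frac{u_l}{u_m},\qquad w_a\frac{2a}m=p_{a-1}\,\frac{4(l+1)}m\,\frac{u_{l+1}}{u_m}.$$

Hence the average of (11) and (12) is

$$\Delta_m\ge\sum\nolimits'w_a\widehat G_a+\sum_{a=1}^mp_a\rho_ay_a,\qquad \rho_a=\frac{u_l}{2u_m}\Big(1+\frac{4l}m+\eta_a\Big). \tag{14}$$

In the formula for $\rho_a$, $l=\lceil(m-a)/2\rceil$, and $\eta_a$ equals $1/m$ if $m-a$ is even and $1/(4l)$ if $m-a$ is odd. Lemma 7 says that $\rho_a\ge2$.

Let $q_j=2^{1-m}\binom{m-1}j$. By (6), $p_a\widehat G_a=\frac12(q_aG_a+q_{a-1}G_{a-1})$, so that

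$$\sum\nolimits'w_a\widehat G_a=\sum_{j=0}^{m-1}q_j\omega_jG_j,\qquad\omega_j=\frac{u_{\lfloor(m-j)/2\rfloor}}{2u_m}.$$

The same computation with a constant sequence in place of $G$ shows that $\sum_jq_j\omega_j=\sum'w_a=1$. Both $\omega_j$ and $G_j$ are nondecreasing in $j$, the latter by (8). Chebyshev's association inequality therefore gives

$$\sum\nolimits'w_a\widehat G_a\ge\sum_{j=0}^{m-1}q_jG_j=\sum_{a=0}^mp_a\widehat G_a .$$

Since $y_a\ge0$, we deduce from (14) that

$$\Delta_m\ge\sum_{a=0}^mp_a\big(G_a+(2-1/m)y_a\big).$$

This is the claim, because $\sum_ap_a\binom ai2^i=\binom mi$. □

2.3. *Proof of Theorems 1 and 2.* Summing (5) over $0,\dots,m$ gives $\sum_i\binom mie_i/(i+1)=(M_{m+1}-1)/(m+1)$. Consequently,

$$T_m:=\sum_{i=1}^m\binom mi\frac{i\,e_i}{i+1}=\Delta_m-\frac{M_{m+1}-1}{m+1}=m\Big(\frac{M_{m+1}-1}{m+1}-\frac{M_m-1}m\Big). \tag{15}$$

We shall prove that

$$T_m\ge\frac{e_1}{25(m+1)},\qquad m\ge1. \tag{16}$$

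We have $2T_1=e_1=2y_1\ge0$ and $3T_2=e_1+2y_2\ge e_1$, so (16) holds for $m=1,2$. Fix $m\ge3$ and assume (16) for all smaller indices.

*Step 1: a recursive inequality.* Put $\psi(\theta)=2-1/m-2\theta\cot\theta$, and

$$\nu_j=\frac2\pi\binom mj\int_0^{\pi/2}\sin^{2j}\theta\,\cos^{2m-2j}\theta\;\psi(\theta)\,d\theta,\qquad1\le j\le m.$$

Recall that $u_i=\frac2\pi\int_0^{\pi/2}\sin^{2i}\theta\,d\theta$. An integration by parts gives, for $i\ge1$,

$$\frac2\pi\int_0^{\pi/2}\sin^{2i}\theta\;\psi(\theta)\,d\theta=\Big(2-\frac1m\Big)u_i-\frac{1-u_i}i .$$

Using $\sum_j\binom mj\binom jix^j(1-x)^{m-j}=\binom mix^i$ with $x=\sin^2\theta$, we obtain

$$\sum_{j=1}^m\nu_jT_j=\sum_{i=0}^m\binom mie_i\,\frac{u_i\big(1+(2-1/m)i\big)-1}{i+1}. \tag{17}$$

Proposition 5 and (15) therefore yield

$$T_m\ge\sum_{j=1}^m\nu_jT_j. \tag{18}$$

*Step 2: the weights $\nu_j$.* Another integration by parts gives, for $j\ge1$,

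$$\frac2\pi\int_0^{\pi/2}\sin^2\theta\,\cos^{2j-2}\theta\;\psi(\theta)\,d\theta=\Big(2-\frac1m\Big)\frac{u_j}{2j-1}-\frac{u_j}j=\frac{(m-j)\,u_j}{mj(2j-1)} .$$

Taking $j=m$, and then $j=m-1$, we find

$$\nu_1=0,\qquad\nu_2=\frac{u_{m-2}}{4(m-1)}. \tag{19}$$

The function $\psi$ is increasing and vanishes at some $\theta_0\in(0,\pi/2)$. Hence $(\tan^{2j-2}\theta-\tan^{2j-2}\theta_0)\psi(\theta)\ge0$ for $j\geq1$. Integrating this against $\sin^2\theta\cos^{2m-2}\theta$ and using $\nu_1=0$, we see that $\nu_j\ge0$ for every $j$. Also $\nu_m<2u_m\le1$, because $\psi<2$.

The identity (17) holds for an arbitrary real sequence $(e_i)$, if $T_j$ is defined by the sum in (15). We apply it to $e_i=(-1)^{i+1}$, for which $T_j=1/(j+1)$. The integral formula for $u_i$ gives

$$\sum_i\binom mi(-1)^iu_i=u_m,\qquad\sum_i\binom mi\frac{(-1)^iu_i}{i+1}=\frac{u_0+\dots+u_m}{m+1}=\frac{(2m+1)u_m}{m+1}.$$

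Writing $\frac{1+(2-1/m)i}{i+1}=2-\frac1m-\frac{1-1/m}{i+1}$, we get

$$\sum_{j=1}^m\frac{\nu_j}{j+1}=\frac{1-2u_m}{m+1}. \tag{20}$$

*Step 3: the induction.* Let $T_j'=T_j-e_1/(25(j+1))$. Then $T_j'\ge0$ for $j<m$, and $T_2'\ge8e_1/25$. By (18), (20) and (19),

$$(1-\nu_m)T_m'\ge\nu_2T_2'-\frac{2u_me_1}{25(m+1)}\ge\frac{2e_1}{25}\Big(\frac{u_{m-2}}{m-1}-\frac{u_m}{m+1}\Big)\ge0 .$$

This proves (16).

PROOF OF THEOREM 2. Divide (16) by $m$ and sum over $m=r,\dots,s-1$. By (15),

$$\frac{M_s-1}s-\frac{M_r-1}r\ge\frac{e_1}{25}\Big(\frac1r-\frac1s\Big).$$

Since $e_1=\delta_{1,2}(F)\ge0$, this is the first part of (2).

The rest is the usual Malliavin–Stein argument [Nourdin and Peccati (2009); Azmoodeh, Campese and Poly (2014)]. By (b), $H_2(F)$ lies in the spectral subspace on which $0\le2-A\le2$. So (3) gives

$$4\,\mathbb E[\zeta^2]=\mathbb E\big[((2-A)H_2)^2\big]\le2B_{2,2}=4e_1 .$$

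For continuous $h:\mathbb R\to[0,1]$, Stein's equation $\varphi'-x\varphi=h-\mathbb E[h(N)]$ has a $C^1$ solution with $|\varphi'|\le2$. Hence, by (c),

$$d_{TV}(F,N)\le2\,\mathbb E|\zeta|\le2\sqrt{e_1}\le10\sqrt{\delta_{r,s}(F)}.\qquad\square$$

PROOF OF THEOREM 1. Condition (i) implies $\delta_{r,s}(F_k)\to0$, and so implies (iv) by Theorem 2, whatever the orders. Clearly (iv) implies (iii).

A sequence in a fixed chaos that converges in distribution is bounded in every $L^p$ (AMMP, Lemma 2.1). Thus (iii) implies the convergence of all moments, which gives (i) and $n!\|f_k\|^2\to1$. Under this last condition, Theorem 1 of Nualart and Peccati (2005) states that (iii) is equivalent to the convergence of the contractions to zero. Hence (ii) and (iii) are equivalent. □

**3. Examples and applications.**

3.1. *Eigenfunctions of Markov generators.* The framework of AMMP is more general than the Wiener space. There, $L$ is a symmetric diffusion generator on a probability space, with carré du champ $\Gamma$, and $-L$ is diagonalizable with spectrum $\mathbb N$. It is assumed that the product of two eigenfunctions of $-L$, with eigenvalues $p_1$ and $p_2$, lies in the sum of the eigenspaces with eigenvalues at most $p_1+p_2$. The Laguerre structure is an example.

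If $LF=-nF$ and $\tau=\Gamma(F,F)/n$, then facts (a), (b) and (c) hold, with eigenspaces in place of chaoses. The proof of Theorem 2 used nothing else, and Lemma 2.1 of AMMP is stated in this generality. We therefore have the following result.

PROPOSITION 8. *In this framework, Theorem 2 holds for every $F\in\operatorname{Ker}(L+n)$, $n\ge1$. For a sequence in a fixed such eigenspace, conditions* (i), (iii) *and* (iv) *of Theorem 1 are equivalent.*

3.2. *Other exponents.* Among ordinary moments, Theorem 1 lists all the pairs that give a criterion. Indeed, let $X_1,\dots,X_n$ be independent standard Gaussian elements of the first chaos, with $n\ge2$. All odd moments of $\lambda X_1\cdots X_n$ vanish, and $\lambda$ can be chosen so that one prescribed even moment takes its Gaussian value. This random variable is not Gaussian.

One may ask whether any two *absolute* moments of positive real order suffice. The answer is negative.

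PROPOSITION 9. *For all sufficiently large $n$, the $n$th Wiener chaos of an infinite-dimensional isonormal process contains a non-Gaussian random variable $F$ such that*

$$\mathbb E|F|^{1/2}=\mathbb E|N|^{1/2}\qquad\text{and}\qquad\mathbb E|F|=\mathbb E|N|.$$

PROOF. By Larsson-Cohn [(2002), Theorem 2.1], for $0<p<2$ and $n\to\infty$,

$$\|H_n(N)\|_p\sim\Big(\frac2{\pi n}\Big)^{1/4}\sqrt{n!}\;\Big(1-\frac p2\Big)^{-1/(2p)}\bigg(\frac{\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(1+p/2)}\bigg)^{1/p},$$

where $\Gamma$ is now Euler's function. Moreover, $\|N\|_p=\sqrt2\,(\Gamma((p+1)/2)/\sqrt\pi)^{1/p}$. Setting $R(Y)=\|Y\|_1/\|Y\|_{1/2}$, we obtain

$$\lim_{n\to\infty}\frac{R(H_n(N))}{R(N)}=\frac{\sqrt2/\Gamma(3/2)}{\frac43\,\Gamma(5/4)^{-2}}=\frac{1.595\ldots}{1.622\ldots}<1 .$$

On the other hand, $R(X_1\cdots X_n)=R(N)^n>R(N)$ for $n\ge2$.

Take $n$ so large that $R(H_n(N))<R(N)$. The random variables

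$$Y_t=tH_n(X_1)+(1-t)X_1\cdots X_n,\qquad0\le t\le1,$$

are nonzero elements of the $n$th chaos, and $R(Y_t)$ is continuous in $t$. So $R(Y_t)=R(N)$ for some $t$, and a suitable multiple $F$ of $Y_t$ has the two required moments. It is not Gaussian, by Corollary 2 of Nualart and Peccati (2005). □

REMARK 3. Our proof of Theorem 2 relies on fact (b), and so applies only to polynomial moments. We do not know whether Theorem 1 and Corollary 3 extend to absolute moments of arbitrary real orders at least 2.
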